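\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sd}{{\mathbb{S}^{d-1}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Dsym}{D^{\mathrm{sym}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[A short proof of weak-strong uniqueness for two-phase flow]
{A short proof of weak-strong uniqueness for two-phase
Navier--Stokes flow with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two viscous incompressible fluids whose common interface carries
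surface tension. Fischer and Hensel proved a weak-strong uniqueness principle
and a stability estimate for varifold solutions of this free boundary problem.
The longest part of their argument concerns unequal viscosities, for which the
relative entropy has to be corrected by an auxiliary vector field. We give a
short proof of the full theorem. Our auxiliary field comes from applying a
truncated Biot--Savart law to the difference of the phase indicators, weighted
by the vorticity jump of the strong solution. The field is linear in this
difference, and the divergence theorem and elementary heat kernel bounds
suffice to estimate it. The proof works in every dimension $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

An interface between two fluids can change its topology, so a theory for all
times needs a weak notion of solution. One then has to ask whether this notion
admits spurious solutions while the flow is still smooth. For the varifold
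solutions of Abels \cite{Abels}, Fischer and Hensel \cite[Theorem~1]{FH} showed
that it does not. The purpose of this paper is to give a short and
self-contained proof of their theorem, including the quantitative estimate, for
arbitrary positive densities and viscosities.

\subsection{The free boundary problem}
Let $\chi$ be the indicator function of the first fluid, $u$ the velocity and
$\Pi$ the pressure. Given constants $\sigma,\rho^\pm,\mu^\pm>0$, put
$\rho(\chi)=\rho^+\chi+\rho^-(1-\chi)$ and $\mu(\chi)=\mu^+\chi+\mu^-(1-\chi)$.
The equations, posed in $\Rd$, are
\begin{equation*}
\begin{aligned}
\partial_t\chi+u\cdot\nabla\chi&=0,\qquad \nabla\cdot u=0,\\
\rho(\chi)\big(\partial_tu+(u\cdot\nabla)u\big)
&=-\nabla\Pi+\nabla\cdot\big(2\mu(\chi)\Dsym u\big)+\sigma H|\nabla\chi|,
\end{aligned}
\end{equation*}
where $\Dsym u=\frac12(\nabla u+\nabla u^T)$ and $H$ is the mean curvature
vector of the interface. We refer to \cite{PS} for the local theory of strong
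solutions and to \cite{Abels} for the global existence of varifold solutions.

\subsection{Relative entropies for two-phase flow}
The relative entropy method goes back to Dafermos \cite{Dafermos} and DiPerna
\cite{DiPerna}. Fischer and Hensel adapted it to interfaces by means of a
tilt-excess functional, which has a predecessor for curves in the work of
Jerrard and Smets \cite{JS}. If $\mu^+\neq\mu^-$, the gradient of the strong
velocity $v$ jumps across the interface, and a direct comparison of $u$ with
$v$ does not give a Gronwall inequality \cite[Section~3.4]{FH}. Fischer and
Hensel therefore compare $u$ with $v+w$, where the compensation function $w$
moves the jump to the interface of the weak solution. They build $w$ from
mollified height functions that approximate this interface by a graph.
Estimating it involves slicing sets of finite perimeter, the evolution of the
heights on a moving surface, singular integrals, and an optimal
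Orlicz--Sobolev embedding.

We know of no other proof for unequal viscosities. The later relative entropy
results on contact angles \cite{HM} and on diffuse interface approximations
\cite{AFM,HL} assume $\mu^+=\mu^-$. Sharp interface limits with unequal
viscosities have been obtained by asymptotic expansions and spectral
estimates, see for instance \cite{AM}.

\subsection{The present proof and its sources}
We replace the construction of $w$ by the explicit formula \eqref{eq:w}, which
is linear in the difference of the two phase indicators. The time derivative
of $w$ can then be read off from the transport equation. The spatial estimates
follow from a bound on tangential derivatives of this difference
(Lemma~\ref{lem:heat}). The formula and this bound are the new ingredients.
They make the graph approximation and all the tools listed above unnecessary.
Our estimates for $w$ do not require the relative entropy to be small, so the
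final continuity argument of \cite{FH} is not needed either.

No result of \cite{FH} is used, but much of the framework is taken from there:
the relative entropy and the way its evolution is computed, the estimate
\eqref{eq:bulk}, the idea of a compensation function together with the leading
part of its gradient and the resulting cancellation in the viscous term, the
decomposition into scales, and the time-dependent regularization leading to a
logarithmic Gronwall inequality. As in \cite{HM}, which builds on \cite{FHLS},
we transport the geometric quantities with $v$ itself. The commutator estimate
\eqref{eq:heat2} is of the kind familiar from DiPerna and Lions \cite{DL}, and
the use of the heat flow to measure negative regularity is standard
\cite{BCD}.

\section{Main results}

The solution concepts and the relative entropy $E$ are defined after the
statement.

\begin{theorem}[Weak-strong uniqueness and stability; {\cite{FH}} for $d\leq3$]
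\label{thm:main}
Let $d\geq2$ and $0<T_*<\infty$, and let $(\chi_v,v)$ be a strong solution on
$[0,T_*)$. There are constants $c,C>0$, depending only on $d$, $\sigma$,
$\rho^\pm$, $\mu^\pm$, $T_*$ and the strong solution, with the following
property. If $(\chi_u,u,V)$ is a varifold solution on $[0,T_*)$, or on a longer
interval, and $E(0)\leq c$, then
\begin{equation}\label{eq:stability}
E(T)\leq C\,E(0)^{e^{-CT}}\qquad\text{for almost every }T\in(0,T_*).
\end{equation}
If the two solutions have the same initial data, then for almost every
$t\in(0,T_*)$ we have $\chi_u=\chi_v$ and $u=v$ almost everywhere in $\Rd$, and
$\mathrm{d}V_t=\delta_{\nabla\chi_v/|\nabla\chi_v|}\dd|\nabla\chi_v|$.
\end{theorem}

We write $(x,p)$ for points of $\Rd\times\Sd$, $\iint$ for the integral over
$\Rd\times(0,T)$ with respect to Lebesgue measure, and
$[g]_0^T=g(T)-g(0)$.

\begin{definition}[Varifold solution]\label{def:varifold}
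Let $\chi_0\in\BV(\Rd;\{0,1\})$ and let $u_0\in L^2(\Rd;\Rd)$ be solenoidal.
A varifold solution on $[0,T_*)$ consists of
$\chi\in L^\infty(0,T_*;\BV(\Rd;\{0,1\}))$, a solenoidal field
$u\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1)$, and a weak-$*$ measurable family
$V_t$ of nonnegative measures on $\Rd\times\Sd$ with bounded mass, such that
for almost every $T\in(0,T_*)$
\begin{align}
\Big[\int\rho(\chi)u\cdot\eta\dd x\Big]_0^T
&=\iint\rho(\chi)u\cdot\big(\partial_t\eta+(u\cdot\nabla)\eta\big)
-2\mu(\chi)\Dsym u:\nabla\eta \label{eq:momentum}\\
&\quad-\sigma\int_0^T\!\!\int(\Id-p\otimes p):\nabla\eta\dd V_t\dd t,\notag\\
\Big[\int\chi\varphi\dd x\Big]_0^T
&=\iint\chi(\partial_t\varphi+u\cdot\nabla\varphi),\label{eq:transport}\\
\int Y\cdot p\dd V_T&=-\int\chi(\cdot,T)\,\nabla\cdot Y\dd x\label{eq:compat}
\end{align}
for all smooth $\eta,\varphi$ with compact support in $\Rd\times[0,T_*)$ and
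$\nabla\cdot\eta=0$, and all $Y\in C_c^\infty(\Rd;\Rd)$, and
\begin{equation}\label{eq:energy}
\Big[\int\tfrac12\rho(\chi)|u|^2\dd x+\sigma\int1\dd V_t\Big]_0^T
+\iint2\mu(\chi)|\Dsym u|^2\leq0.
\end{equation}
The values at time zero are $\chi_0$, $u_0$ and
$\mathrm{d}V_0=\delta_{\nabla\chi_0/|\nabla\chi_0|}\dd|\nabla\chi_0|$.
\end{definition}

\begin{remark}[Test functions]\label{rem:test}
Since $\chi,\chi u\in L^\infty(0,T_*;L^1)$, mollification and truncation extend
\eqref{eq:transport} and \eqref{eq:compat} to all bounded Lipschitz $\varphi$
and $Y$. If in addition $\varphi\in W^{1,1}(\Rd\times(0,T_*))$, then
\eqref{eq:transport} holds with a constant, and hence with $\rho(\chi)$, in
place of $\chi$. For $k>d/2+1$, each term of \eqref{eq:momentum} is continuous
with respect to $\eta\in H^1(0,T;H^k)$. By density, \eqref{eq:momentum} holds
for all solenoidal $\eta$ in this space.
\end{remark}

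\begin{definition}[Strong solution]\label{def:strong}
A pair $(\chi_v,v)$ is a strong solution on $[0,T_*)$ if the following hold.
\begin{itemize}
\item[i)] $\chi_v(\cdot,t)$ is the indicator function of
$\Omega_t^+=\Psi^t(\Omega_0^+)$, where $\Omega_0^+$ is a bounded open set of
class $C^3$. The maps $\Psi^t$ are $C^3$-diffeomorphisms of $\Rd$ with
$\Psi^0=\Id$ and with uniformly bounded derivatives of orders one to three, and
$\partial_t\Psi\in C^0([0,T_*);C^2)$ is bounded in $W^{2,\infty}$.
\item[ii)] There is $r_c\in(0,\frac12]$ such that, for all $t$ and all
$x\in I(t):=\partial\Omega_t^+$, the surface $I(t)$ coincides in $B_{2r_c}(x)$
with the graph of a function $g$ over its tangent plane at $x$, where
$|\nabla^mg|\leq r_c^{1-m}$ for $m=1,2,3$.
\item[iii)] The field $v\in H^1(0,T_*;L^2)\cap L^\infty(0,T_*;H^1)$ is
solenoidal, bounded, and Lipschitz in $(x,t)$. In each of the two open phases,
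$\nabla^2v$ and $\partial_t\nabla v$ are bounded.
\item[iv)] The pair satisfies \eqref{eq:momentum} and \eqref{eq:transport},
with the last term of \eqref{eq:momentum} replaced by
$+\sigma\int_0^T\int_{I(t)}H\cdot\eta\dd S\dd t$.
\end{itemize}
\end{definition}

Let $s(\cdot,t)$ be the signed distance to $I(t)$, positive in $\Omega_t^+$.
Put $r=r_c/2$, and $n=\nabla s$ in $\{|s|<r_c\}$. Fix $\zeta\in C_c^\infty(-r,r)$
with $\zeta(0)=1$ and $0\leq\zeta(y)\leq1-y^2$ for $|y|<r$, and set
\[
\xi=\zeta(s)\,n,\qquad \vartheta=-\max\{-r,\min\{s,r\}\},\qquad
\gamma=1-p\cdot\xi,\qquad f=\chi_u-\chi_v .
\]
Note that $\gamma\geq0$ and $f\vartheta=|f||\vartheta|$. We abbreviate
$\rho_u=\rho(\chi_u)$, and define $\rho_v,\mu_u,\mu_v$ likewise. The interface
error and the relative entropy are
\begin{equation}\label{eq:entropy}
\cE=\sigma\int\gamma\dd V_t+\int f\vartheta\dd x,\qquad
E=\cE+\int\tfrac12\rho_u|u-v|^2\dd x .
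\end{equation}
For a vector field $w$, let $E_w$ denote the same functional with $u-v-w$ in
place of $u-v$. By the triangle inequality,
\begin{equation}\label{eq:equivalent}
\|w\|_2^2\leq C\cE\quad\text{implies}\quad E\leq C'E_w\ \text{ and }\ E_w\leq C'E .
\end{equation}

\begin{remark}[Comparison with the statement in \cite{FH}]
The solutions considered in \cite{FH} satisfy our definitions. There, the
energy of a varifold solution is also required to be monotone, and $\nabla^3v$
is bounded in each phase, which bounds $\nabla^2v$ by interpolation.

The functional of \cite{FH} is comparable with $E$, so \eqref{eq:stability}
holds for it as well after a change of constants. Indeed, by
\eqref{eq:compat} its tilt-excess and multiplicity terms add up to
$\sigma\int(1-p\cdot\tilde\xi)\dd V_t$, where $\tilde\xi$ is defined like $\xi$
with another quadratic cutoff. We have $|\xi-\tilde\xi|\leq C\vartheta^2$, and
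both $1-p\cdot\xi$ and $1-p\cdot\tilde\xi$ dominate a multiple of
$\vartheta^2$. Hence these two integrands are comparable. The weight in its
volume term is comparable with $|\vartheta|$. Its kinetic term contains
$u-v-\tilde w$, where $\tilde w$ is the Leray projection of a field supported
in $\{|s|\leq r\}$. On each normal segment, that field is bounded by a constant
times a local average over $I(t)$ of the function $h$ in \eqref{eq:h} below.
Local averaging and the Leray projection are bounded on $L^2$. Thus
\eqref{eq:h} gives $\|\tilde w\|_2^2\leq C\cE$, and \eqref{eq:equivalent}
applies.
\end{remark}

Terms that are of first order in the interface error will be integrals with
respect to the measure $\nu=\nu_t$ on $\Rd$ given by
\[
\int g\dd\nu=\int g\sqrt\gamma\dd V_t+\int g\,|f|\dd x .
\]

\begin{proposition}[Relative entropy inequality]\label{prop:rei}
Let $(\chi_u,u,V)$ be a varifold solution and $(\chi_v,v)$ a strong solution on
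$[0,T_*)$. Let $w$ be solenoidal and Lipschitz as a map $[0,T_*)\to H^k$ for
every $k$. Put $z=u-v-w$ and $\mu_*=\min\{\mu^+,\mu^-\}$. Then, for almost
every $T$,
\[
E_w(T)+\mu_*\int_0^T\|\nabla z\|_2^2\dd t
\leq E_w(0)+C\int_0^T\big(R_0+R_{\mathrm{sur}}+R_{\mathrm{visc}}+R_{\mathrm{dt}}\big)\dd t,
\]
where $C$ does not depend on $w$ and
\begin{align*}
R_0&=(1+\|\nabla w\|_\infty)\big(\cE+\|z\|_2\|u-v\|_2\big)+\int|f||z|\dd x,\\
R_{\mathrm{sur}}&=\int\big(|w|+|(\nabla w)^T\xi|\big)\dd\nu,\\
R_{\mathrm{visc}}&=\Big|\int\big(2\mu_u\Dsym w+2(\mu_u-\mu_v)\Dsym v\big):\nabla z\dd x\Big|,\\
R_{\mathrm{dt}}&=\|z\|_2\,\|\partial_tw+(v\cdot\nabla)w\|_2 .
\end{align*}
\end{proposition}

\subsection*{Notation}
We write $D_t=\partial_t+v\cdot\nabla$, $(\nabla w)_{ij}=\partial_jw_i$ and
$(a\otimes b)_{ij}=a_ib_j$, and we sum over repeated indices. The standard
basis of $\Rd$ is $e_1,\dots,e_d$, and $\|\cdot\|_q$ is the norm of
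$L^q(\Rd)$. The jump of $g$ across $I(t)$ is $\jump{g}$. Constants $C$ have the
dependence stated in Theorem~\ref{thm:main}, unless we say otherwise.

Let $P_\tau g=G_\tau*g$ be the heat semigroup, with
$G_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}$. For each $m\geq0$,
\begin{equation}\label{eq:kernel}
|\nabla^mG_\tau(x)|+|x|\,|\nabla^{m+1}G_\tau(x)|\leq C_m\tau^{-m/2}G_{2\tau}(x).
\end{equation}
In particular, $\|\nabla^mP_\tau g\|_q\leq C_m\tau^{-m/2}\|g\|_q$ for
$1\leq q\leq\infty$.

\section{Outline of the strategy}

This section is motivation only. Suppose that the weak interface is a graph of
small height $h$ and small slope over $I(t)$. Then $\cE$ behaves like
$\|h\|_{H^1}^2$, whereas $\|f\|_2^2$ behaves like $\|h\|_{L^1}$. Hence $\cE$
does not control $\|f\|_2^2$. For $w=0$ the term $R_{\mathrm{visc}}$ is a
multiple of $|\int f\,\Dsym v:\nabla z\dd x|$ and cannot be absorbed by the
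dissipation. We shall see that only the normal derivative of $z$ causes this
difficulty, because tangential derivatives can be moved onto $f$.

A parallel shear flow shows what is missing. There the shear stress
$\mu\,\partial_nv$ is continuous across the interface. If we displace the
interface and keep the stress fixed, the velocity gradient changes by
$f\,a\otimes n$, where $a$ is the shear stress times $1/\mu^+-1/\mu^-$. The
vorticity changes by $fA$, where $A=a\otimes n-n\otimes a$ is the jump of
$\nabla v-\nabla v^T$. The Biot--Savart law now suggests the correction
\[
\Delta^{-1}\nabla\cdot(fA)=-\int_0^\infty P_\tau\nabla\cdot(fA)\dd\tau ,
\]
which is solenoidal because $A$ is antisymmetric.

To obtain a smooth test function we keep only $\eps^2\leq\tau\leq1$. Each
dyadic range of $\tau$ contributes at most $CE$ to the growth rate of the
relative entropy, and the omitted small scales cost $C\eps$. This leads to an
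integrated form of $E'\leq C|\log\eps|(E+\eps)$, and a suitable choice of
$\eps(t)$ gives the theorem.

Section~\ref{sec:geometry} contains the estimates for $f$,
Section~\ref{sec:main} the estimates for $w$ and the proof of the theorem, and
Section~\ref{sec:rei} the proof of Proposition~\ref{prop:rei}.

\section{Geometric quantities and coercivity properties of the relative entropy}
\label{sec:geometry}

From $2\gamma=|p-\xi|^2+(1-|\xi|^2)$,
$2(p-\xi)\cdot\xi=(1-|\xi|^2)-|p-\xi|^2$ and the choice of $\zeta$ we obtain
\begin{equation}\label{eq:pointwise}
|p-\xi|^2\leq2\gamma,\qquad|(p-\xi)\cdot\xi|\leq\gamma,\qquad
\vartheta^2\leq1-|\xi|\leq\gamma,\qquad|\zeta'(s)|\leq C|\vartheta|.
\end{equation}

\subsection{Properties of the strong solution}
We use the usual facts on tubular neighborhoods (see \cite[Chapter~2]{PS}),
which hold uniformly in $t$ by Definition~\ref{def:strong}\,i) and ii). The
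area of $I(t)$ is bounded. The map $(x,y)\mapsto x+yn(x)$ is a diffeomorphism
from $I(t)\times(-r,r)$ onto $\{|s|<r\}$, with Jacobian bounded from above and
below. In this set, $s$ has bounded spatial derivatives up to order three, the
nearest point on $I(t)$ is $\pi(x)=x-sn$, and $-\partial_ts(x)$ is the normal
speed of the interface at $\pi(x)$. On $I(t)$ we have $\nabla\chi_v=n\dd S$
and $H=-(\Delta s)n=-(\nabla\cdot\xi)n$.

\begin{lemma}\label{lem:geometry}
The functions $\xi$, $\nabla\xi$, $\vartheta$ and $(\nabla v)^T\xi$ are bounded
and Lipschitz in $(x,t)$, and
\begin{equation}\label{eq:evolution}
|D_t\vartheta|\leq C|\vartheta|,\qquad
\big|(p-\xi)\cdot(\nabla v)^T\xi+p\cdot D_t\xi\big|\leq C\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By the transport equation, the normal speed of $I(t)$ is $v\cdot n$. Thus, in
$\{|s|<r\}$,
\[
\partial_ts=-(v\circ\pi)\cdot n,\qquad |D_ts|=|(v-v\circ\pi)\cdot n|\leq C|s|.
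\]
The second formula gives the first estimate in \eqref{eq:evolution}. Since $v$
is of class $C^{1,1}$ up to the boundary of $\Omega_t^+$, the first formula
shows that $\partial_ts$ has bounded spatial derivatives up to order two. This
gives the regularity of $\xi$, $\nabla\xi$ and $\vartheta$.

Tangential derivatives of $v$ do not jump, so
$\jump{\nabla v}=\jump{\partial_nv}\otimes n$. Taking the trace, we find
$\jump{\partial_nv}\cdot n=0$, and therefore $\jump{(\nabla v)^Tn}=0$. Hence
$(\nabla v)^T\xi$ is continuous. It has bounded space-time derivatives in each
phase, so it is Lipschitz.

The field $Y=D_t\xi+(\nabla v)^T\xi$ is therefore bounded and Lipschitz in
$x$. It is the gradient of $\zeta(s)D_ts$, which vanishes on $I(t)$. Thus $Y$
is normal on $I(t)$, and $|Y-(Y\cdot\xi)\xi|\leq C|\vartheta|$. The second
expression in \eqref{eq:evolution} equals
\[
(p-\xi)\cdot\big(Y-(Y\cdot\xi)\xi\big)+(Y\cdot\xi)\,(p-\xi)\cdot\xi
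+\zeta(s)\zeta'(s)D_ts ,
\]
and each term is bounded by $C\gamma$ in view of \eqref{eq:pointwise}.
\end{proof}

We extend the shear rate at the interface to all of $\Rd$ by
\begin{equation}\label{eq:b}
b=2(\Id-\xi\otimes\xi)(\Dsym v)\xi .
\end{equation}

\begin{lemma}\label{lem:stress}
For almost every $t$ and all solenoidal $\eta\in H^1(\Rd;\Rd)$,
\begin{equation}\label{eq:strong}
\int\rho_vD_tv\cdot\eta+2\mu_v\Dsym v:\nabla\eta
-\sigma\chi_v\,\eta\cdot\nabla(\nabla\cdot\xi)\dd x=0 .
\end{equation}
The shear stress $\mu_vb$ is bounded and Lipschitz in $(x,t)$.
\end{lemma}

\begin{proof}
Let $\eta$ first be a test function as in \eqref{eq:momentum}. Test the
transport equation for $\rho_v$ with $v\cdot\eta$, subtract the momentum
equation, and use
\[
\int_{I(t)}H\cdot\eta\dd S=-\int_{I(t)}(\nabla\cdot\xi)\,\eta\cdot n\dd S
=\int\chi_v\,\eta\cdot\nabla(\nabla\cdot\xi)\dd x .
\]
The result is the time integral of \eqref{eq:strong}. Localization in time and
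density give \eqref{eq:strong}.

For the second claim it suffices to show $\jump{\mu_vb}=0$. Take
$Y\in C_c^\infty(\Rd;\Rd)$ and $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=0$
and $\theta'(0)=1$. For $0<\delta<r$, the field
\[
\eta_i=\partial_j\big(\delta\,\theta(s/\delta)(Y_i\xi_j-Y_j\xi_i)\big)
\]
is solenoidal, of class $C^1$, supported in $\{|s|<\delta\}$, and bounded
uniformly in $\delta$. On $I(t)$ it equals $Y-(Y\cdot n)n$. Insert it in
\eqref{eq:strong} and integrate the viscous term by parts in each phase. All
volume integrals are then $O(\delta)$, so
$\int_{I(t)}\jump{\mu_vb}\cdot Y\dd S=0$. Thus $\jump{\mu_vb}=0$ for almost
every $t$, and by continuity of the traces for every $t$.
\end{proof}

\subsection{Coercivity properties of the interface error}
In the rest of this section we fix a time at which \eqref{eq:compat} holds;
$t=0$ is allowed. We call a vector field $X\in W^{1,\infty}(\Rd\setminus I(t))$
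\emph{tangential} if both of its traces on $I(t)$ are orthogonal to $n$.
Constants in estimates involving $X$ may depend on its norm in this space. Put
\[
N(g)=\|g\|_2^{1/2}\|g\|_{H^1}^{1/2}.
\]

\begin{lemma}\label{lem:coercivity}
For $g\in H^1(\Rd)$ we have
\begin{equation}\label{eq:bulk}
\int|f||g|\dd x\leq C\cE^{1/2}N(g).
\end{equation}
If $g$ is also bounded and Lipschitz, and $X$ is tangential, then
\begin{align}
\int|g|\dd\nu&\leq C\cE\|g\|_\infty+C\cE^{1/2}N(g),\label{eq:trace}\\
\Big|\int fX\cdot\nabla g\dd x\Big|&\leq C\int|g|\dd\nu .\label{eq:tangential}
\end{align}
\end{lemma}

\begin{proof}
A subset of the line with measure $h$ satisfies $\int|y|\dd y\geq h^2/4$.
Applying this on each normal segment, we get
\begin{equation}\label{eq:h}
\int_{I(t)}h^2\dd S\leq C\cE,\qquad\text{where }
h(x)=\int_{-r}^r|f|(x+yn(x))\dd y .
\end{equation}
On almost every such segment,
$\sup|g|^2\leq C\int_{-r}^r(|g|^2+|g||\nabla g|)\dd y$, and the integral of
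the right-hand side over $I(t)$ is at most $CN(g)^2$. The Cauchy--Schwarz
inequality on $I(t)$ now bounds the contribution of $\{|s|<r\}$ to
\eqref{eq:bulk}. For the complement, use $\int_{\{|s|\geq r\}}|f|^2\dd x\leq\cE/r$.

Since $1=\gamma+p\cdot\xi$, the compatibility condition \eqref{eq:compat} gives
\[
\int|g|^2\dd V_t=\int|g|^2\gamma\dd V_t-\int\chi_u\nabla\cdot(|g|^2\xi)\dd x
\leq C\cE\|g\|_\infty^2+CN(g)^2 .
\]
Together with
$\int|g|\sqrt\gamma\dd V_t\leq C\cE^{1/2}(\int|g|^2\dd V_t)^{1/2}$ and
\eqref{eq:bulk}, this proves \eqref{eq:trace}.

A tangential field satisfies $|X\cdot n|\leq C|s|$ in $\{|s|<r\}$. This has two
consequences. First, $|X\cdot p|\leq|X||p-\xi|+|X\cdot\xi|\leq C\sqrt\gamma$
off $I(t)$, by \eqref{eq:pointwise}. Second, the Lipschitz fields
$X_\delta=\min\{|s|/\delta,1\}X$ satisfy $|\nabla\cdot X_\delta|\leq C$
uniformly in $\delta\in(0,r)$. As $X_\delta$ vanishes on $I(t)$, we have
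$\int\chi_v\nabla\cdot(gX_\delta)\dd x=0$. Hence, by \eqref{eq:compat},
\[
\int fX_\delta\cdot\nabla g\dd x
=-\int g\,X_\delta\cdot p\dd V_t-\int fg\,\nabla\cdot X_\delta\dd x .
\]
The right-hand side is bounded in modulus by $C\int|g|\dd\nu$. Letting
$\delta\to0$ proves \eqref{eq:tangential}.
\end{proof}

The next lemma says that, under the heat flow, $f$ and its tangential
derivatives obey the same $L^2$ bounds as a density of $L^2$-norm $\cE^{1/2}$
on a smooth hypersurface.

\begin{lemma}\label{lem:heat}
Let $0<\tau\leq1$ and $m\in\{0,1,2\}$. Let $\psi\in L^\infty(\Rd)$ and
$\varphi\in W^{1,\infty}(\Rd)$, and let $X$ be tangential. With constants that
may depend on the norms of $\psi$, $\varphi$ and $X$,
\begin{align}
\|\nabla^mP_\tau(f\psi)\|_2&\leq C\tau^{-\frac m2-\frac14}\cE^{1/2},\label{eq:heat1}\\
\|\varphi\nabla^{m+1}P_\tau(f\psi)-\nabla^{m+1}P_\tau(\varphi f\psi)\|_2
&\leq C\tau^{-\frac m2-\frac14}\cE^{1/2},\label{eq:heat2}\\
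\|\nabla^mP_\tau\nabla\cdot(fX)\|_2&\leq C\tau^{-\frac m2-\frac14}\cE^{1/2}.\label{eq:heat3}
\end{align}
Moreover,
\begin{equation}\label{eq:dual}
\Big|\int fX\cdot\nabla g\dd x\Big|\leq C\cE^{1/2}\|g\|_{H^1}
\qquad\text{for all }g\in H^1(\Rd).
\end{equation}
\end{lemma}

\begin{proof}
For $0<\tau\leq2$ we have $N(P_\tau g)\leq C\tau^{-1/4}\|g\|_2$. By duality,
\eqref{eq:bulk} therefore gives
$\big\|P_{2\tau}|f|\big\|_2\leq C\tau^{-1/4}\cE^{1/2}$ for $\tau\leq1$. The
function in \eqref{eq:heat2} is
\[
x\mapsto\int\nabla^{m+1}G_\tau(x-y)\big(\varphi(x)-\varphi(y)\big)f(y)\psi(y)\dd y .
\]
By \eqref{eq:kernel}, both this function and the one in \eqref{eq:heat1} are
bounded pointwise by $C\tau^{-m/2}P_{2\tau}|f|$. This proves \eqref{eq:heat1}
and \eqref{eq:heat2}.

Let $F_\tau=P_\tau\nabla\cdot(fX)$, which is in $L^2$ because $f$ is. We test
\eqref{eq:tangential} with $g=P_\tau F_\tau=P_{2\tau}\nabla\cdot(fX)$. Since
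$|f|\leq1$, we have $\|g\|_\infty\leq C\tau^{-1/2}$. Thus \eqref{eq:trace}
yields
\[
\|F_\tau\|_2^2=-\int fX\cdot\nabla g\dd x
\leq C\tau^{-1/2}\cE+C\tau^{-1/4}\cE^{1/2}\|F_\tau\|_2 .
\]
Young's inequality gives \eqref{eq:heat3} for $m=0$. The other cases follow
from $F_\tau=P_{\tau/2}F_{\tau/2}$.

Finally, let $g\in C_c^\infty(\Rd)$. Writing
$g=P_1g-\int_0^1\Delta P_\tau g\dd\tau$, we find
\[
-\int fX\cdot\nabla g\dd x
=\int F_1\,g\dd x+\int_0^1\!\!\int\nabla F_\tau\cdot\nabla g\dd x\dd\tau .
\]
As $\tau^{-3/4}$ is integrable on $(0,1)$, \eqref{eq:heat3} and density give
\eqref{eq:dual}.
\end{proof}

\section{Weak-strong uniqueness of varifold solutions}\label{sec:main}

\subsection{Construction of the compensation function}
We call $\eps\in C^1([0,T_*])$ \emph{admissible} if $0<\eps\leq\frac13$ and
$|\eps'|\leq\sqrt\eps$, and we write $\ell=|\log\eps|\geq1$. With $b$ from
\eqref{eq:b}, put
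\[
a=\Big(\frac1{\mu^+}-\frac1{\mu^-}\Big)\mu_vb,\qquad A=a\otimes\xi-\xi\otimes a .
\]
These fields depend only on the strong solution. They are bounded and
Lipschitz in $(x,t)$ by Lemmas~\ref{lem:geometry} and~\ref{lem:stress}, and $a$
is tangential. For admissible $\eps$ we define
\begin{equation}\label{eq:w}
w=-\int_{\eps(t)^2}^1w^\tau\dd\tau,\qquad w^\tau_i=\partial_jP_\tau(fA_{ij}).
\end{equation}

\begin{proposition}\label{prop:w}
The field $w$ satisfies the assumptions of Proposition~\ref{prop:rei}. With
constants independent of $\eps$, for almost every $t$,
\begin{gather}
\|w\|_2\leq C\cE^{1/2},\qquad\|\nabla w\|_\infty\leq C\ell,\label{eq:w1}\\
R_{\mathrm{sur}}\leq C\ell\,\cE,\label{eq:w2}\\
R_{\mathrm{visc}}\leq C(\cE+\eps)^{1/2}\|z\|_{H^1},\label{eq:w3}\\
\|D_tw\|_2\leq C\ell\,E^{1/2}.\label{eq:w4}
\end{gather}
The bounds \eqref{eq:w1} also hold at $t=0$.
\end{proposition}

\begin{proof}
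{\bf Step 1: Estimates on $w$ and $\nabla w$.}
Each $w^\tau$ is solenoidal, because $A$ is antisymmetric. From
\eqref{eq:heat1} and $|f|\leq1$ we get, for $m=0,1$,
\begin{equation}\label{eq:wtau}
\|\nabla^mw^\tau\|_2\leq C\tau^{-\frac m2-\frac34}\cE^{1/2},\qquad
\|\nabla^mw^\tau\|_\infty\leq C\tau^{-\frac m2-\frac12}.
\end{equation}
Integration over $\tau\in(\eps^2,1)$ gives \eqref{eq:w1}.

{\bf Step 2: The surface tension term.}
The field $A^T\xi$ is tangential, since $\xi\cdot A^T\xi=0$. This makes the
normal component of $w^\tau$ one derivative better than \eqref{eq:wtau}.
Indeed, for $m=1,2$,
\[
\xi_i\nabla^mw_i^\tau=\nabla^mP_\tau\nabla\cdot(fA^T\xi)
+\big(\xi_i\nabla^m\partial_jP_\tau(fA_{ij})-\nabla^m\partial_jP_\tau(\xi_ifA_{ij})\big),
\]
so \eqref{eq:heat3} and \eqref{eq:heat2} give
$\|\xi_i\nabla^mw_i^\tau\|_2\leq C\tau^{-m/2-1/4}\cE^{1/2}$. Combining this
with \eqref{eq:wtau} and the product rule, we see that both $g=w^\tau$ and
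$g=(\nabla w^\tau)^T\xi=\xi_i\nabla w_i^\tau$ satisfy
\[
\|g\|_\infty\leq C\tau^{-1},\qquad\|g\|_2\leq C\tau^{-3/4}\cE^{1/2},\qquad
\|g\|_{H^1}\leq C\tau^{-5/4}\cE^{1/2}.
\]
By \eqref{eq:trace}, $\int|g|\dd\nu\leq C\tau^{-1}\cE$. Integration in $\tau$
gives \eqref{eq:w2}.

{\bf Step 3: The viscous term.}
Let $B=f\,a\otimes\xi$. We first show that
\begin{equation}\label{eq:gradient}
\|\nabla w-B\|_2^2\leq C(\cE+\eps).
\end{equation}
In the sense of distributions,
\[
\partial_k\partial_j(fA_{ij})-\Delta B_{ik}
=\partial_j\nabla\cdot\big(fa_i(\xi_je_k-\xi_ke_j)\big)-\partial_k\nabla\cdot(f\xi_ia).
\]
The fields $a_i(\xi_je_k-\xi_ke_j)$ and $\xi_ia$ are tangential. Hence
\eqref{eq:heat3} gives
$\|\nabla w^\tau-\Delta P_\tau B\|_2\leq C\tau^{-3/4}\cE^{1/2}$. We integrate
this in $\tau$, using $\Delta P_\tau B=\partial_\tau P_\tau B$. Since
$\|P_1B\|_2\leq C\cE^{1/2}$ by \eqref{eq:heat1}, the result is
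\[
\|\nabla w-P_{\eps^2}B\|_2\leq C\cE^{1/2}.
\]
Next, \eqref{eq:compat} implies
\[
|\nabla\chi_u|(\Rd)\leq\int1\dd V_t
=\int\gamma\dd V_t-\int\chi_u\nabla\cdot\xi\dd x\leq C(\cE+1).
\]
As $a\otimes\xi$ is Lipschitz and supported in $\{|s|<r\}$, it follows that
$|\nabla B|(\Rd)\leq C(\cE+1)$. Averaging
$\|B(\cdot-y)-B\|_1\leq|y|\,|\nabla B|(\Rd)$ against $G_{\eps^2}(y)$, we obtain
\[
\|P_{\eps^2}B-B\|_2^2\leq2\|B\|_\infty\|P_{\eps^2}B-B\|_1\leq C\eps(\cE+1).
\]
This proves \eqref{eq:gradient}.

By \eqref{eq:gradient}, replacing $2\Dsym w$ with $B+B^T$ in
$R_{\mathrm{visc}}$ causes an error of at most
$C(\cE+\eps)^{1/2}\|\nabla z\|_2$. Wherever $f\neq0$ we have
$\mu_u\mu_v=\mu^+\mu^-$, and therefore $\mu_ufa=-(\mu^+-\mu^-)fb$. Also
$\mu_u-\mu_v=(\mu^+-\mu^-)f$ and $\Id:\nabla z=0$. Consequently
\[
\big(\mu_u(B+B^T)+2(\mu_u-\mu_v)\Dsym v\big):\nabla z=(\mu^+-\mu^-)\,fM:\nabla z,
\]
where
\[
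M=2\Dsym v-b\otimes\xi-\xi\otimes b-2\big(\xi\cdot(\Dsym v)\xi\big)\Id .
\]
The matrix $M$ is bounded in $W^{1,\infty}(\Rd\setminus I(t))$. On either side
of $I(t)$ we have $\xi=n$ and $b\cdot n=0$, so \eqref{eq:b} gives $Mn=0$. Thus
the rows of $M$ are tangential, and \eqref{eq:dual} yields
$|\int fM:\nabla z\dd x|\leq C\cE^{1/2}\|z\|_{H^1}$. This proves \eqref{eq:w3}.

{\bf Step 4: The time derivative.}
Let $q=\chi_u(u-v)$, so that $\|q\|_2\leq CE^{1/2}$. The difference of the two
transport equations is $\partial_tf+\nabla\cdot(fv)=-\nabla\cdot q$. By
Remark~\ref{rem:test} we may multiply it by the Lipschitz matrix $A$:
\[
\partial_t(fA)+\partial_k(v_kfA)=fD_tA+q_k\partial_kA-\partial_k(q_kA).
\]
In particular, after a change on a null set of times, $fA$ is a Lipschitz map
$[0,T_*)\to H^{-1}$. By \eqref{eq:transport}, its value at $t=0$ is the one
given by the initial data. Since $\min\eps>0$, the field $w$ is Lipschitz in
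time with values in every $H^k$, and Step~1 applies at $t=0$ as well.

Applying $\partial_jP_\tau$ to the last equation, we find
\begin{align*}
D_tw_i^\tau&=\partial_jP_\tau(fD_tA_{ij})
+\big(v_k\partial_k\partial_jP_\tau(fA_{ij})-\partial_k\partial_jP_\tau(v_kfA_{ij})\big)\\
&\quad+\partial_jP_\tau(q_k\partial_kA_{ij})-\partial_j\partial_kP_\tau(q_kA_{ij}).
\end{align*}
By \eqref{eq:heat1} and \eqref{eq:heat2}, the terms in the first line have
$L^2$-norm at most $C\tau^{-3/4}\cE^{1/2}$. Those in the second line have
$L^2$-norm at most $C\tau^{-1}\|q\|_2$. Thus
$\|D_tw^\tau\|_2\leq C\tau^{-1}E^{1/2}$. Finally,
\[
D_tw=2\eps\eps'\,w^{\eps^2}-\int_{\eps^2}^1D_tw^\tau\dd\tau ,
\]
and \eqref{eq:wtau} bounds the first term in $L^2$ by
$C|\eps'|\eps^{-1/2}\cE^{1/2}\leq C\cE^{1/2}$. This proves \eqref{eq:w4}.
\end{proof}

\subsection{The weak-strong uniqueness principle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
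Let $\eps$ be admissible, and apply Proposition~\ref{prop:rei} with the field
\eqref{eq:w}. By \eqref{eq:w1} and \eqref{eq:equivalent}, $E_w$ and $E$ are
comparable, and $\|z\|_2^2\leq CE$. Proposition~\ref{prop:w} and
\eqref{eq:bulk} give
\[
R_0+R_{\mathrm{sur}}+R_{\mathrm{visc}}+R_{\mathrm{dt}}
\leq C\ell E+C(E+\eps)^{1/2}\|z\|_{H^1}.
\]
We absorb $\|\nabla z\|_2$ in the dissipation by Young's inequality. This
leaves
\[
E(T)\leq y(T):=KE(0)+K\int_0^T\ell\,(E+\eps)\dd t\qquad\text{for almost every }T,
\]
where $K\geq1$ depends neither on $\eps$ nor on the varifold solution.

Now choose $\eps(t)=\eps_0^{\exp(-2Kt)}$ with $0<\eps_0<1$, so that
$\eps'=2K\ell\eps$. As $\eps_0\to0$, both $\eps$ and $\ell\sqrt\eps$ tend to
zero uniformly on $[0,T_*]$. Hence there is $c=c(K,T_*)\in(0,1)$ such that
$\eps$ is admissible whenever $\eps_0\leq c$. Suppose that
$E(0)\leq\eps_0\leq c$. The function $y$ is Lipschitz and
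$y'\leq K\ell(y+\eps)$, so
\[
\Big(\frac y\eps\Big)'\leq K\ell\Big(1-\frac y\eps\Big)\quad\text{almost everywhere},
\qquad \frac{y(0)}{\eps(0)}\leq K .
\]
Thus $y/\eps$ cannot increase while it exceeds $1$, and $y\leq K\eps$. We have
shown that
\[
E(T)\leq K\eps_0^{\exp(-2KT)}\qquad\text{for almost every }T.
\]
Take $\eps_0=E(0)$ if $E(0)>0$, and let $\eps_0\to0$ along a sequence otherwise.
This proves \eqref{eq:stability} with $C=2K$.

If the initial data agree, then $E(0)=0$, and so $E(t)=0$ for almost every $t$.
At such a time $u=v$ and $\chi_u=\chi_v$ almost everywhere. By
\eqref{eq:pointwise}, $V_t$ is concentrated on $\{(x,n(x)):x\in I(t)\}$.
Condition \eqref{eq:compat} then identifies its marginal on $\Rd$ as
$|\nabla\chi_v|$.
\end{proof}

\begin{remark}
If $\mu^+=\mu^-$, then $w=0$ and only $R_0$ remains. Proposition~\ref{prop:rei}
and \eqref{eq:bulk} then give $E(T)\leq e^{CT}E(0)$, the sharper estimate
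obtained for this case in \cite{FH}.
\end{remark}

\section{Derivation of the relative entropy inequality}\label{sec:rei}

\begin{proof}[Proof of Proposition~\ref{prop:rei}]
{\bf Step 1: The equations of the varifold solution.}
The varifold may charge $I(t)$, where $\nabla v$ jumps, so we first smooth
$v$. For $\delta>0$ let $U=P_\delta v+w$ and $z_\delta=u-U$. From the energy
inequality \eqref{eq:energy} subtract \eqref{eq:momentum} with $\eta=U$. Then
add the transport equation for $\rho_u$ tested with $\frac12|U|^2$, and the one
for $\chi_u$ tested with $\sigma\nabla\cdot\xi$. These test functions are
allowed by Remark~\ref{rem:test} and Lemma~\ref{lem:geometry}. Using
$\nabla\cdot U=0$, and \eqref{eq:compat} for the fields $\xi$ and
$\partial_t\xi$, we obtain
\begin{equation}\label{eq:tested}
\begin{aligned}
&\Big[\int\tfrac12\rho_u|z_\delta|^2\dd x+\sigma\int\gamma\dd V_t\Big]_0^T
+\iint2\mu_u\Dsym u:\nabla z_\delta\\
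&\quad\leq-\iint\rho_uz_\delta\cdot\big(\partial_tU+(u\cdot\nabla)U\big)\\
&\qquad+\sigma\iint\chi_uu\cdot\nabla(\nabla\cdot\xi)
-\sigma\int_0^T\!\!\int p\cdot\big((\nabla U)p+\partial_t\xi\big)\dd V_t\dd t .
\end{aligned}
\end{equation}
Since $U$ is solenoidal,
$U\cdot\nabla(\nabla\cdot\xi)=\nabla\cdot\big((U\cdot\nabla)\xi-(\nabla U)\xi\big)$.
We write $u=z_\delta+U$ and apply \eqref{eq:compat} once more. The last line of
\eqref{eq:tested} becomes
\[
\sigma\iint\chi_uz_\delta\cdot\nabla(\nabla\cdot\xi)
-\sigma\int_0^T\!\!\int Q_\delta\dd V_t\dd t,
\]
where
\[
Q_\delta=(p-\xi)\cdot(\nabla U)(p-\xi)+(p-\xi)\cdot(\nabla U)^T\xi
+p\cdot\big(\partial_t\xi+(U\cdot\nabla)\xi\big).
\]

{\bf Step 2: The limit $\delta\to0$.}
The first term of $Q_\delta$ is bounded in modulus by
$2(\|\nabla v\|_\infty+\|\nabla w\|_\infty)\gamma$. Because $v$, $\xi$ and
$(\nabla v)^T\xi$ are Lipschitz, we have, uniformly in $(x,t)$,
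\begin{gather*}
P_\delta v=v+O(\sqrt\delta),\\
(\nabla P_\delta v)^T\xi=P_\delta\big((\nabla v)^T\xi\big)+O(\sqrt\delta)
=(\nabla v)^T\xi+O(\sqrt\delta).
\end{gather*}
Up to $O(\sqrt\delta)$, the other two terms of $Q_\delta$ therefore add up to
\[
\big((p-\xi)\cdot(\nabla v)^T\xi+p\cdot D_t\xi\big)
+(p-\xi)\cdot\big((\nabla w)^T\xi+(w\cdot\nabla)\xi\big)+\zeta(s)\zeta'(s)\,w\cdot n .
\]
By \eqref{eq:evolution} and \eqref{eq:pointwise},
\[
|Q_\delta|\leq C(1+\|\nabla w\|_\infty)\gamma
+C\big(|w|+|(\nabla w)^T\xi|\big)\sqrt\gamma+C\sqrt\delta .
\]
All volume integrals converge as $\delta\to0$. Indeed, $P_\delta v\to v$ in
$H^1(0,T;L^2)\cap L^2(0,T;H^1)$, and $\nabla P_\delta v\to\nabla v$ boundedly
almost everywhere. We arrive at
\begin{align*}
&\Big[\int\tfrac12\rho_u|z|^2\dd x+\sigma\int\gamma\dd V_t\Big]_0^T
+\iint2\mu_u\Dsym u:\nabla z\\
&\quad\leq-\iint\rho_uz\cdot\big(D_tv+D_tw+((u-v)\cdot\nabla)(v+w)\big)\\
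&\qquad+\sigma\iint\chi_uz\cdot\nabla(\nabla\cdot\xi)
+C\int_0^T(R_0+R_{\mathrm{sur}})\dd t .
\end{align*}

{\bf Step 3: The equation of the strong solution.}
To the right-hand side we add the time integral of \eqref{eq:strong} with
$\eta=z$, which is zero. The terms containing $D_tv$ or
$\nabla(\nabla\cdot\xi)$ combine to
\[
\iint fz\cdot\big(\sigma\nabla(\nabla\cdot\xi)-(\rho^+-\rho^-)D_tv\big)
\leq C\iint|f||z| .
\]
The other inertial terms are bounded by $C\int_0^T(R_{\mathrm{dt}}+R_0)\dd t$.
We collect the viscous terms on the left and write
\[
2\mu_u\Dsym u-2\mu_v\Dsym v
=2\mu_u\Dsym z+\big(2\mu_u\Dsym w+2(\mu_u-\mu_v)\Dsym v\big).
\]
Since $z$ is solenoidal, $2\|\Dsym z\|_2^2=\|\nabla z\|_2^2$. The viscous terms
are therefore at least
$\int_0^T(\mu_*\|\nabla z\|_2^2-R_{\mathrm{visc}})\dd t$. This proves the
asserted inequality with $E_w-\int f\vartheta\dd x$ in place of $E_w$.

{\bf Step 4: The weighted volume term.}
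We have $\int\chi_v(u-v)\cdot\nabla\vartheta\dd x=0$, because $u-v$ is
solenoidal and $\vartheta$ vanishes on $I(t)$. Testing both transport equations
with $\vartheta$ and using \eqref{eq:evolution}, we get
\[
\Big[\int f\vartheta\dd x\Big]_0^T
=\iint fD_t\vartheta+f(z+w)\cdot\nabla\vartheta
\leq C\int_0^T(R_0+R_{\mathrm{sur}})\dd t .
\]
Adding this to the result of Step~3 completes the proof.
\end{proof}

\end{document}
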